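\documentclass[nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\bea{\begin{eqnarray}}
\def\eea{\end{eqnarray}}
\def\Lie{\mathcal{L}_u}
\def\Up{\Upsilon}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}

\title{Complete sets of conformal and disformal invariant cosmological perturbations via the covariant approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Several cosmological perturbations are known to be unchanged by conformal or disformal transformations of the metric, but they have been collected case by case. In this paper we use the covariant approach to find generating sets for all the local ones, with any number of derivatives. Four classes of transformations are treated. On the flat background the generating sets have 17, 17, 14 and 13 components, and these numbers are minimal. For the two conformal classes the classification is fully non-linear and allows any number of matter components. For general disformal transformations the generators are the shear, the vorticity and a new tensor, which extends the Cotton-York tensor to rotating and shearing flows and is exactly invariant.
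\end{abstract}

\maketitle

\hskip 1.6cm PACS number(s): 98.80.-k \vskip 0.4cm

\section{Introduction}

A cosmological perturbation can describe a measurement only if it does not depend on how the real universe is matched to a Friedmann-Lema\^{i}tre-Robertson-Walker (FLRW) background. In the coordinate approach this gauge dependence is cancelled by combining metric and matter perturbations \cite{Bardeen}. In the covariant approach \cite{EB,BDE} one starts from the four-velocity $u^a$ of a family of observers and looks for tensors which vanish in the background. The Stewart-Walker Lemma \cite{SW} then guarantees their gauge invariance at linear order.

Theories of modified gravity have a second arbitrariness, the choice of frame. With $h_{ab}=g_{ab}+u_au_b$, the changes of frame considered here are
\be\label{frame}
\tilde g_{ab}=e^{2\alpha}h_{ab}-e^{2\beta}u_au_b~,\qquad \tilde u^a=e^{-\beta}u^a~,
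\ee
where $\alpha$ and $\beta$ are functions on spacetime. For $\alpha=\beta$ this is a conformal transformation. For $u_a\propto\nabla_a\phi$ it is the disformal transformation of Bekenstein \cite{Bekenstein}. Many invariance results have been obtained in the coordinate approach. The comoving curvature perturbation $\zeta$ is unchanged by conformal factors depending only on $\phi$ \cite{Catena,Gong}, and by disformal transformations with $\alpha=\alpha(\phi)$ \cite{Minamitsuji,Tsujikawa,WNS}. It does change when $\alpha$ depends on the kinetic term \cite{MW}. In the covariant approach, Li and Mou \cite{LM} found two kinds of conformal invariant perturbations. The first kind is invariant for any conformal factor, and the second for factors which are constant on hypersurfaces orthogonal to $u^a$. Their lists were extended to several fluids in Ref.~\cite{ZMRL}. Neither work attempts to show that its lists are exhaustive.

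Complete sets of local invariants are known for gauge transformations alone \cite{FHH,FHK,Khavkine}. In conformal hydrodynamics, Loganayagam \cite{Loga} introduced a Weyl covariant derivative built from $u^a$ and listed the covariant tensors with up to two derivatives. We shall use a projected form of this derivative. Different rescalings of time and space appear in non-Lorentzian geometry \cite{ACO,Aristotle}, and Cotton tensors have been constructed for three-dimensional Carroll manifolds \cite{Carroll}. When $u^a$ is orthogonal to hypersurfaces, their Cotton-York tensor \cite{York} is invariant under (\ref{frame}). To our knowledge no such tensor has been given for a four-dimensional flow with both vorticity and shear.

The purpose of this paper is to construct this tensor, and to replace the lists of examples by generating sets which are proved to be complete and, on the flat background, minimal. No field equations are used in the proofs. Section II reviews the covariant approach, Section III constructs the invariants, and Section IV proves their completeness. Section V gives the links to the coordinate approach, Section VI treats second order perturbations, and Section VII concludes.

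\section{Brief review of the covariant approach}

We take $u_au^a=-1$ and call a tensor spatial if it is orthogonal to $u^a$ on every index. The fully projected covariant derivative is $D_a$, the spatial volume form is $\epsilon_{abc}$, and $\dot\chi=u^a\nabla_a\chi$ for a scalar $\chi$. Angle brackets denote the symmetric trace-free part. The shear, vorticity, expansion and acceleration are defined by
\be
\nabla_bu_a=\kappa_{ab}-a_au_b~,\quad \kappa_{ab}=\theta_{ab}+\omega_{ab}~,\quad
\theta_{ab}=\sigma_{ab}+\frac13\Theta h_{ab}~,\quad \omega_{ab}=\epsilon_{abc}\omega^c~.
\ee
The Lie derivative $\Lie$ maps spatial tensors with lower indices to spatial tensors. For a scalar $\chi$ and a spatial covector $V_a$ one has the commutation relations
\bea
&&D_{[a}D_{b]}\chi=-\omega_{ab}\dot\chi~,\qquad \Lie D_a\chi=(D_a+a_a)\dot\chi~,\label{comm1}\\
&&2D_{[a}D_{b]}V_c=-\bar R^e{}_{cab}V_e-2\omega_{ab}\Lie V_c~.\label{comm2}
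\eea
Here $\bar R$ is the spatial curvature of Zelmanov \cite{Zelmanov}. It is related to the projected Riemann tensor by
\be\label{gauss}
\bar R_{cdab}=(R_{cdab})_\perp-\kappa_{ca}\kappa_{db}+\kappa_{cb}\kappa_{da}-2\kappa_{cd}\omega_{ab}~.
\ee

It is useful to have these quantities in comoving coordinates, where $u=N^{-1}\partial_t$ and
\be\label{comoving}
ds^2=-N^2(dt-m_idx^i)^2+h_{ij}dx^idx^j~.
\ee
The vectors $e_i=\partial_i+m_i\partial_t$ span the space orthogonal to $u^a$, and $[e_i,e_j]$ is parallel to $u^a$. In this basis
\be\label{kin}
\theta_{ij}=\frac{\partial_th_{ij}}{2N}~,\qquad \omega_{ij}=-Ne_{[i}m_{j]}~,\qquad a_i=e_i\ln N+\partial_tm_i~,
\ee
while the connection coefficients of $D_a$ and the curvature are
\be\label{Gamma}
\Gamma^k_{ij}=\frac12h^{kl}(e_ih_{lj}+e_jh_{li}-e_lh_{ij})~,\qquad
\bar R^k{}_{lij}=2e_{[i}\Gamma^k_{j]l}+2\Gamma^k_{n[i}\Gamma^n_{j]l}~.
\ee
Notice that neither of them contains $N$. If $\omega_{ab}=0$ one can choose $m_i=0$.

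Equations (\ref{gauss}) and (\ref{Gamma}) give $\bar R_{(cd)ab}=-2\theta_{cd}\omega_{ab}$ and $\bar R_{e[cab]}=0$. We define
\be\label{P}
M_{ab}=\frac14\epsilon_a{}^{cd}\epsilon_b{}^{ef}\bar R_{cdef}~,\qquad
P_{ab}=\frac12M^c{}_c\,h_{ab}-M_{(ab)}~,\qquad P=P^a{}_a~.
\ee
The first symmetry of $\bar R$ gives the first equation below. The cyclic identity then fixes the antisymmetric part of $M_{ab}$, which gives the second:
\be\label{decomp}
\frac12\epsilon_d{}^{ab}\bar R_{ecab}=\epsilon_{ecf}M^f{}_d-2\theta_{ec}\omega_d~,\qquad
M_{ab}=Ph_{ab}-P_{ab}-\epsilon_{abc}\theta^{cd}\omega_d~.
\ee
Without vorticity, $P_{ab}$ is the Schouten tensor of the hypersurfaces orthogonal to $u^a$. In an FLRW universe with scale factor $a$ and spatial curvature $K$ it equals $Kh_{ab}/(2a^2)$.

\section{Conformal and disformal invariant perturbations}

The transformation (\ref{frame}) leaves $m_i$ fixed and multiplies $N$ by $e^\beta$ and $h_{ij}$ by $e^{2\alpha}$. Writing $\Up_a=D_a\alpha$, we read from Eqs.~(\ref{kin}) and (\ref{Gamma})
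\bea\label{rules}
&&\tilde\sigma_{ab}=e^{2\alpha-\beta}\sigma_{ab}~,\quad \tilde\omega_{ab}=e^{\beta}\omega_{ab}~,\quad
\tilde\Theta=e^{-\beta}(\Theta+3\dot\alpha)~,\quad \tilde a_a=a_a+D_a\beta~,\nonumber\\
&&\tilde\Gamma^c_{ab}-\Gamma^c_{ab}=C^c_{ab}(\Up)\equiv h^c_a\Up_b+h^c_b\Up_a-h_{ab}\Up^c~.
\eea
We call a tensor \emph{invariant} if it is only multiplied by $e^{w\alpha+w'\beta}$, with constant weights $w,w'$. For conformal transformations $w$ will denote the total weight. It is enough to check invariance for infinitesimal $\alpha$ and $\beta$ around every metric, because $(s\alpha,s\beta)$ is a one-parameter group.

Let $\delta_\alpha$ be the first order variation with $\beta=0$, omitting the term due to the overall weight. From $\delta_\alpha\bar R^e{}_{cab}=2D_{[a}C^e_{b]c}(\Up)$ one finds $\delta_\alpha M_{ab}=D_a\Up_b-h_{ab}D^c\Up_c$. Hence $P_{ab}$, which has weight zero and is independent of $\beta$, changes by
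\be\label{dP}
\delta_\alpha P_{ab}=-D_{(a}\Up_{b)}=-D_a\Up_b-\dot\alpha\,\omega_{ab}~.
\ee
By Eq.~(\ref{comm1}) we also have
\be\label{Z}
\mathcal Z_a\equiv(D_a+a_a)\Theta~,\qquad \tilde{\mathcal Z}_a=e^{-\beta}(\mathcal Z_a+3\Lie\Up_a)~.
\ee

Consider first the case $\omega_{ab}=0$, with orthogonal hypersurfaces $\Sigma={\rm constant}$. If $\alpha=\alpha(\Sigma)$ then $\Up_a=0$, so $\sigma_{ab}$, $\mathcal Z_a$ and $P_{ab}$ are invariant for any $\beta$. If also $\beta=\alpha$, the acceleration is invariant too.

For an arbitrary conformal transformation and an arbitrary flow, $a_a$ is shifted by $\Up_a$. It can therefore be used to cancel the inhomogeneous terms in Eqs.~(\ref{dP}) and (\ref{Z}). This gives the invariants
\be\label{fP}
f_a=\Lie a_a-\frac13\mathcal Z_a~,\qquad
\mathcal P_{ab}=P_{ab}+D_{(a}a_{b)}+a_aa_b-\frac12h_{ab}a^ca_c~,
\ee
of weights $-1$ and $0$. The vector $f_a$ is the electric part of the curl of $a_a-\Theta u_a/3$, the field strength of Ref.~\cite{Loga}. It also equals $\Lie(a_a-W_a)$, where $W_a=D_a\ln S$ and $\dot S/S=\Theta/3$, so it is the local content of the variable $W_a-a_a$ of Ref.~\cite{LM}. On the other hand, $\mathcal P_{ab}$ cannot be built from the variables of the first kind in Refs.~\cite{LM,ZMRL}. Those vanish in every FLRW universe, whereas $\mathcal P_{ab}$ detects $K$.

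If $T_{b_1\ldots b_r}$ is a spatial conformal invariant of weight $w$, Eq.~(\ref{rules}) shows that
\be\label{derivs}
T^\circ=\Lie T-\frac w3\Theta T~,\qquad
\mathcal D_aT_{b_1\ldots b_r}=(D_a-wa_a)T_{b_1\ldots b_r}+\sum_jC^c_{ab_j}(a)\,T_{b_1\ldots c\ldots b_r}
\ee
are conformal invariants of weights $w-1$ and $w$.

We now let $\alpha$ and $\beta$ be independent and arbitrary. Define ${\rm curl}\,P_{cd}$ as the symmetric trace-free part of $\epsilon_d{}^{ab}D_aP_{bc}$. It is independent of $\beta$ and has $w=-1$. From Eq.~(\ref{dP}),
\be\label{three}
\delta_\alpha(\epsilon_d{}^{ab}D_aP_{bc})=-\epsilon_d{}^{ab}D_aD_b\Up_c-\epsilon_d{}^{ab}D_a(\dot\alpha\,\omega_{bc})-\epsilon_d{}^{ab}C^e_{ac}(\Up)P_{be}~.
\ee
By Eqs.~(\ref{comm2}) and (\ref{decomp}), the first term on the right equals
\be
\epsilon_{ecf}\Up^eM^f{}_d-2\omega_d\theta_{ce}\Up^e+2\omega_d\Lie\Up_c~.
\ee
The second equation in (\ref{decomp}) shows that the symmetric trace-free part of $\epsilon_{ecf}\Up^eM^f{}_d$ is
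\be
\epsilon_{ef\la c}\Up^eP_{d\ra}{}^f-\Up_{\la c}\theta_{d\ra e}\omega^e~.
\ee
The second and third terms in (\ref{three}) have the symmetric trace-free parts $D_{\la c}(\dot\alpha\,\omega_{d\ra})$ and $-\epsilon_{ef\la c}\Up^eP_{d\ra}{}^f$. So the curvature cancels, and we are left with
\be\label{anomaly}
\delta_\alpha\,{\rm curl}\,P_{ab}=D_{\la a}(\dot\alpha\,\omega_{b\ra})-\Up_{\la a}U_{b\ra}
+2\omega_{\la a}\big(\Lie\Up_{b\ra}-\sigma_{b\ra c}\Up^c\big)~,
\ee
where $U_a$ is the first of the two vectors
\be\label{UQ}
U_a=(\sigma_{ab}+\Theta h_{ab})\,\omega^b~,\qquad Q_a=(D^b+a^b)(\sigma_{ab}-\Theta h_{ab})~.
\ee
Thus vorticity spoils the invariance of ${\rm curl}\,P_{ab}$, but the defect can be removed. The covectors $\omega_a$, $U_a$ and $Q_a$ are exactly invariant under $\beta$, with $w'=1,0,-1$. Under $\alpha$ they have $w=-1,-1,0$, and
\be
\delta_\alpha\omega_a=0~,\qquad \delta_\alpha U_a=3\dot\alpha\,\omega_a~,\qquad \delta_\alpha(D_b\sigma^b{}_a)=3\sigma_{ab}\Up^b~.
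\ee
In $D_{\la a}U_{b\ra}$ the weight of $U_b$ contributes $-\Up_{\la a}U_{b\ra}$ and the connection contributes $-2\Up_{\la a}U_{b\ra}$. Using also Eq.~(\ref{Z}), we get
\be\label{counter}
\delta_\alpha D_{\la a}U_{b\ra}=3D_{\la a}(\dot\alpha\,\omega_{b\ra})-3\Up_{\la a}U_{b\ra}~,\qquad
\delta_\alpha Q_a=3\sigma_{ab}\Up^b-3\Lie\Up_a~.
\ee
Comparing Eqs.~(\ref{anomaly}) and (\ref{counter}), we conclude that for every metric, every flow and all functions $\alpha,\beta$,
\be\label{Y}
\mathcal Y_{ab}\equiv{\rm curl}\,P_{ab}-\frac13D_{\la a}U_{b\ra}+\frac23\omega_{\la a}Q_{b\ra}
\qquad\mbox{satisfies}\qquad \tilde{\mathcal Y}_{ab}=e^{-\alpha}\mathcal Y_{ab}~.
\ee
This tensor vanishes in every FLRW universe and reduces to the Cotton-York tensor when $\omega_{ab}=0$. The weights can be removed without non-local factors: the products $\sigma^a{}_bu_c$, $\omega_{ab}u^c$ and $\mathcal Y^a{}_b\epsilon_{cde}$ do not change at all.

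The invariants found so far, which we call generators, are collected in Table~\ref{tab}. Classes I and II correspond to the two kinds of Ref.~\cite{LM}.

\begin{table}[h]
\begin{tabular}{c|c|c|c|c|c}
class & transformations & flow & generators & components & derivatives\\ \hline
I & $\alpha=\beta$ arbitrary & any & $\sigma_{ab},~\omega_{ab},~f_a,~\mathcal P_{ab}$ & 17 & $\mathcal D_a,~\circ$\\
II & $\alpha=\beta=\alpha(\Sigma)$ & $\omega_{ab}=0$ & $\sigma_{ab},~a_a,~\mathcal Z_a,~P_{ab}$ & 17 & $D_a,~\circ$\\
III & $\alpha(\Sigma)$, $\beta$ arbitrary & $\omega_{ab}=0$ & $\sigma_{ab},~\mathcal Z_a,~P_{ab}$ & 14 & $D_a,~\Lie$\\
IV & $\alpha,\beta$ arbitrary & any & $\sigma_{ab},~\omega_{ab},~\mathcal Y_{ab}$ & 13 & $D_a,~\Lie$
\end{tabular}
\caption{The four classes of transformations and their generators.}\label{tab}
\end{table}

\section{Completeness of the invariants}

We describe matter by any collection $\Xi$ of spatial tensors with definite weights. In the conformal case it may contain densities and pressures ($w=-4$), relative velocities, energy fluxes, anisotropic stresses and scalar fields. A \emph{local variable} of order $r$ is a tensor whose components, in every oriented chart, are the same smooth functions of $g_{ab}$, $u^a$, $\Xi$ and their derivatives up to order $r$. After projections we may take it to be spatial.

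For each class, let $I_A$ denote the orthonormal components of the generators, of $\Xi$, and of all their repeated derivatives of the types shown in Table~\ref{tab}. We will reconstruct the Taylor expansion of the fields from the $I_A$. This is the method of normal coordinates, used for conformal structures in Chapter 8 of Ref.~\cite{FG}.

\subsection{Polynomial perturbations of flat spacetime}

In Eq.~(\ref{comoving}) put $N=1+n$ and $h_{ij}=\delta_{ij}+k_{ij}$, and write $q=(n,m_i,k_{ij})$. The comoving form is preserved by $t\to t+T(t,x)$ and $x^i\to x^i+X^i(x)$. In classes II and III we keep $m_i=0$ and allow only $T=T(t)$. To lowest order these changes, together with (\ref{frame}), shift $q$ by
\be\label{G}
G=\big(\partial_tT+\beta~,~-\partial_iT~,~2\partial_{(i}X_{j)}+2\alpha\delta_{ij}\big)~.
\ee
The linearized kinematical quantities are
\be\label{lin}
\sigma_{ij}=\frac12\partial_tk_{\la ij\ra}~,\quad \omega_{ij}=-\partial_{[i}m_{j]}~,\quad
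a_i=\partial_in+\partial_tm_i~,\quad \mathcal Z_i=\frac12\partial_i\partial_tk_{ll}~.
\ee
The linearized $P_{ij}$ is the linearized Schouten tensor $P_{ij}[k]$ at fixed $t$, and the linearized $\mathcal Y_{ij}$ is its curl. By Section III, the linearized generators of each class vanish on the shifts $G$ of that class.

We need the converse. Let $q$ be a homogeneous polynomial of degree $s\geq1$ in $(t,x^i)$ on which the linearized generators vanish. We reduce it to zero by shifts $G$ in four steps, each of which preserves homogeneity.

\begin{enumerate}
\item In classes I and IV, $\omega_{ij}=0$ implies that $m_i$ is a spatial gradient, and we remove it by $T$. Now $m_i=0$ in all classes.

\item In classes I, III and IV we remove $n$ by $\beta$. In class II, $a_i=0$ gives $n=n(t)$, which is removed by $\alpha=\beta=-n(t)$. Now $a_i=0$, so $f_i=-\mathcal Z_i/3$ and $\mathcal P_{ij}=P_{ij}$.

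\item The condition $\sigma_{ij}=0$ gives $k_{ij}=k^0_{ij}(x)+c(t,x)\delta_{ij}$, where we choose $c(0,x)=0$.

In classes I--III, $\mathcal Z_i=0$ forces $c=c(t)$. This is removed by $\alpha=\beta=-c/2$ together with $T(t)$ such that $\partial_tT=c/2$. What remains satisfies $P_{ij}[k^0]=0$.

In class IV we remove $c$ by $\alpha$. The antisymmetric part of $\epsilon_{ikl}\partial_kP_{lj}$ vanishes by the Bianchi identity $\partial_jP_{ij}=\partial_iP$, and its trace vanishes by symmetry. So $\mathcal Y_{ij}=0$ gives $\partial_{[k}P_{l]j}=0$. Two applications of the Poincar\'e lemma yield $P_{ij}=\partial_i\partial_j\chi(x)$. The shift with $\alpha=\chi$ then makes $P_{ij}[k^0]=0$.

\item In three dimensions the Schouten tensor determines the Riemann tensor, so the linearized Riemann tensor of $k^0_{ij}$ vanishes. This is the Saint-Venant condition for $k^0_{ij}=2\partial_{(i}X_{j)}$, and $k^0_{ij}$ is removed by $X^i$.
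\end{enumerate}

Hence, in each class and each degree $s\geq1$, \emph{the common kernel of the linearized generators is exactly the space of shifts $G$.}

\subsection{Non-linear invariants}

Take now arbitrary fields, a point $p$, and an oriented orthonormal basis at $p$ whose timelike vector is $u^a$. Choose comoving coordinates centered at $p$ whose coordinate vectors at $p$ form this basis. Then $q(p)=0$. Let $q_s$ be the part of degree $s$ in the Taylor series of $q$.

Perform a finite transformation in which $T,X^i$ are homogeneous of degree $s+1$ and $\alpha,\beta$ are homogeneous of degree $s$. It leaves $q_1,\ldots,q_{s-1}$ unchanged and shifts $q_s$ exactly by $G$, since all other terms have higher degree. Fix once and for all, in each degree, a linear complement $\mathcal N_s$ to the space of shifts. Proceeding through $s=1,\ldots,r$ we can arrange that $q_s\in\mathcal N_s$ for all $s\leq r$. We call the result a \emph{normal frame} at $p$. These transformations have unit Jacobian and $\alpha=\beta=0$ at $p$. They therefore preserve the components at $p$ of every invariant.

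Consider an $I_A$ of order $s$ derived from a generator. Each of its terms contains exactly $s$ derivatives of $q$, distributed over one or more factors. The terms with a single such factor form its linearization. So
\be\label{triangular}
I_A(p)=I_A^{\rm lin}[q_s]+\big(\mbox{polynomial in the coefficients of }q_1,\ldots,q_{s-1}\big)~.
\ee
The $I_A^{\rm lin}[q_s]$ run over all Taylor coefficients of the generators linearized on $q_s$. By the previous subsection, the map $q_s\mapsto(I_A^{\rm lin}[q_s])$ is injective on $\mathcal N_s$ and has a linear left inverse. Induction on $s$ in Eq.~(\ref{triangular}) then expresses each $q_s$ as a universal polynomial in the $I_A(p)$ of order at most $s$.

The same holds for matter. An $s$-fold derivative of $\Xi$ equals the corresponding partial derivative, plus a polynomial in lower derivatives of $\Xi$ and in $q_1,\ldots,q_s$. A second induction gives the Taylor coefficients of $\Xi$.

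A local invariant $J$ of order $r$ can be evaluated in a normal frame, where it is a function of these Taylor coefficients. Therefore
\be\label{F}
J(p)=F\big(I_A(p)\big)~,
\ee
with a universal function $F$ of the $I_A$ of order at most $r$. This holds for every choice of the initial basis, so we may average $F$ over rotations and take it to be $SO(3)$ covariant. If $J$ is polynomial in $\Xi$ and in the derivatives of the fields, then $F$ is polynomial. By Weyl's theorem on $SO(3)$ invariants \cite{Weyl}, it is then a sum of contractions with $h_{ab}$ and $\epsilon_{abc}$. In classes I and II the $I_A$ are themselves invariant, so Eq.~(\ref{F}) holds in every frame, and any covariant $F$ of definite weight gives an invariant. We have obtained the following result.

\medskip\noindent
{\bf (A)} \emph{In classes I and II, the local invariants are exactly the rotationally covariant functions of definite weight of the generators, the matter fields and their derivatives. In classes III and IV, every local invariant is a function of the same data evaluated in a normal frame.}
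\medskip

For example, the electric and magnetic parts of the Weyl tensor are functions of the class I generators and their derivatives, and need not be listed separately. In class IV, a geometric invariant of order at most two depends only on $\sigma_{ab}$, $\omega_{ab}$ and their first derivatives. It cannot distinguish two metrics of the form $-dt^2+\gamma_{ij}(x)dx^idx^j$. So the third derivatives in $\mathcal Y_{ab}$ cannot be avoided.

\subsection{Linear perturbations of FLRW universes}

Let $L$ be a linear differential operator acting on the perturbations of $g_{ab}$, $u^a$ and $\Xi$ around an FLRW background with any $K$. Suppose that $L$ vanishes on pure gauge perturbations and on those generated by infinitesimal transformations of one class. We call such an $L$ a linear invariant. It is not assumed to be the linearization of a covariant tensor.

Near $p$, write a given perturbation as the derivative at $\varepsilon=0$ of a family of fields $\mathcal F_\varepsilon$. After a gauge transformation the flow lines, and in classes II and III the hypersurfaces, do not depend on $\varepsilon$. The transformations $\tau_\varepsilon$ leading to a normal frame at $p$ are found by linear algebra and are smooth in $\varepsilon$. Moreover $\tau_0$ depends only on the background.

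The derivative of $\tau_0^{-1}\tau_\varepsilon\mathcal F_\varepsilon$ differs from the given perturbation by a gauge term and a frame term, so $L$ has the same value on both. But the Taylor coefficients of $\tau_\varepsilon\mathcal F_\varepsilon$, up to the order of $L$, are universal polynomials in the $I_A(p)$. Differentiating them gives
\be\label{L}
L(p)=\sum_Ac^A\,\delta I_A(p)~,
\ee
a finite sum whose coefficients depend only on $L$, $p$ and the background.

Suppose first that $L$ does not involve matter. If an invariant $I$ vanishes identically in the background, the variation of any derivative of $I$, in any frame, is a linear combination of $\delta I$ and its derivatives. This covers all the generators when $K=0$, and those of class IV for every $K$.

For $K\neq0$ in classes I--III, the tensor $P_{ab}$ (or $\mathcal P_{ab}$) is non-zero in the background. However, its trace-free part and its first derivatives are invariants which vanish there. The only remaining term in Eq.~(\ref{L}) is the variation of its undifferentiated trace. A constant rescaling $\alpha=\beta$ changes this term and no other, so its coefficient is zero. Conversely, all the surviving terms are linear invariants by the Stewart-Walker Lemma and Section III. This proves the next result.

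\medskip\noindent
{\bf (B)} \emph{In each class, the linear invariants of the metric and velocity perturbations are, at every point, exactly the linear combinations of the linearized generators and their derivatives. For $K\neq0$ in classes I--III, $P_{ab}$ or $\mathcal P_{ab}$ is to be replaced by its trace-free part and its first derivatives.}
\medskip

In classes I and II we can also include homogeneous and isotropic background matter. Let $w_A$ be the weight of $I_A$, let a bar denote background values, and let a prime denote the derivative with respect to conformal time $\eta$. A gauge vector $\xi^a$ and an infinitesimal $\alpha$ shift $\delta I_A$ by $\xi^0\bar I_A'+w_A\alpha\bar I_A$. The values of $\xi^0$ and $\alpha$ at $p$ are arbitrary. So the linear invariants are exactly the sums (\ref{L}) with
\be\label{conditions}
\sum_Ac^A\bar I_A'=0~,\qquad \sum_Ac^Aw_A\bar I_A=0~.
\ee
Suppose that $\Xi$ contains a density $\rho>0$ and a scalar $\phi$ of weight zero with $\bar\phi'\neq0$. Inserting Eq.~(\ref{conditions}) into Eq.~(\ref{L}) shows that all linear invariants are combinations of
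\be\label{entropy}
\delta J_A-\frac{\bar J_A'}{\bar\phi'}\,\delta\phi~,\qquad J_A=\rho^{w_A/4}I_A~.
\ee
In particular this includes the relative velocities and local entropy perturbations of Ref.~\cite{ZMRL}.

\subsection{Minimality and vanishing of the generators}

The flat FLRW background is conformal to Minkowski spacetime, where we may ask how many invariants with constant coefficients are needed. Take the following perturbations with constant parameters:
\begin{itemize}
\item in all classes, $k_{ij}=t\,s_{\la ij\ra}$, which produces $\sigma_{ij}$;
\item in classes I and IV, $m_i=b_{[ij]}x^j$, which produces $\omega_{ij}$;
\item in class II, $n=b_ix^i$, which produces $a_i$;
\item in classes I--III, $k_{ij}=t\,c_lx^l\delta_{ij}$, which produces $f_i$ or $\mathcal Z_i$;
\item in classes I--III, $k_{ij}=-d_{(ln)}x^lx^n\delta_{ij}$, which produces $\mathcal P_{ij}=P_{ij}=d_{(ij)}$;
\item in class IV, $k_{12}=k_{21}=(x^3)^3$ and its rotations, which produce $\mathcal Y_{ij}$.
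\end{itemize}
In each case the named generator is constant and the others vanish. The last example has $\mathcal Y_{11}=-\mathcal Y_{22}=3$, and its rotations give all five components because the spin two representation is irreducible.

So we have a space of perturbations, of dimension 17, 17, 14 or 13, on which the generators take arbitrary constant values. By (B), every linear invariant with constant coefficients is constant on each of these perturbations. Any set with fewer components must then vanish identically on one non-zero perturbation in this space. All derivatives of the set vanish on it as well, although some generator does not. Therefore:

\medskip\noindent
{\bf (C)} \emph{On the flat background, no set of linear invariants with constant coefficients and with fewer components than in Table~\ref{tab} generates all the others by differentiation.}
\medskip

The generators also detect exactly whether an inhomogeneity can be removed by a change of frame. If $\omega_{ab}=\sigma_{ab}=0$, then locally $m_i=0$ and $h_{ij}=e^{2\chi}\gamma_{ij}(x)$. By Eq.~(\ref{Y}), $\mathcal Y_{ab}$ is proportional to the Cotton-York tensor of $\gamma_{ij}$. This vanishes if and only if $\gamma_{ij}$ is locally conformally flat \cite{Cotton}, and in that case (\ref{frame}) brings the metric to Minkowski form.

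For conformal transformations, pass to the frame $h_{ij}=\gamma_{ij}(x)$. There $f_i=N^{-1}\partial_t\partial_i\ln N$, so $f_a=0$ gives $N=N_1(t)N_2(x)$. The metric is then conformal to $-dt^2+\hat\gamma_{ij}(x)dx^idx^j$, as is familiar from parallax-free models \cite{HP}. Now $\mathcal P_{ab}$ is the Schouten tensor of $\hat\gamma_{ij}$, and $\mathcal P_{\la ab\ra}=0$ means constant curvature. The converse statements follow from invariance, and we arrive at:

\medskip\noindent
{\bf (D)} \emph{A spacetime with a flow $u^a$ is locally disformal to an FLRW universe with its comoving flow if and only if $\sigma_{ab}=\omega_{ab}=\mathcal Y_{ab}=0$. It is locally conformal to one if and only if $\sigma_{ab}$, $\omega_{ab}$, $f_a$ and $\mathcal P_{\la ab\ra}$ vanish.}

\section{Links to the coordinate approach}

For simplicity we take $K=0$. The scalar and tensor perturbations are written as
\be
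ds^2=a^2\big\{-(1+2A)d\eta^2+2\partial_iB\,d\eta\,dx^i+[(1-2\psi)\delta_{ij}+2\partial_i\partial_jE+2h^T_{ij}]dx^idx^j\big\}~,
\ee
with $u^i=\partial^iv/a$. With $\mathcal H=a'/a$, three gauge invariant scalars are
\be
V=v+E'~,\qquad \zeta=-\psi+\mathcal H(B+v)~,\qquad \mathcal A=A+(B+v)'+\mathcal H(B+v)~.
\ee
In the gauge $v=B=0$ they reduce to $E'$, $-\psi$ and $A$, and the metric has the form (\ref{comoving}) with $m_i=0$. For the scalar modes, Eqs.~(\ref{kin}), (\ref{Z}) and (\ref{fP}) then give
\bea
&&\sigma_{ij}=a\,\partial_{\la i}\partial_{j\ra}V~,\quad a_i=\partial_i\mathcal A~,\quad
\mathcal Z_i=\frac1a\partial_i(3\zeta'+\Delta V)~,\quad P_{ij}=-\partial_i\partial_j\zeta~,\nonumber\\
&&f_i=-\frac1a\partial_i\Big(\zeta_c'+\frac13\Delta V\Big)~,\quad \mathcal P_{ij}=-\partial_i\partial_j\zeta_c~,\quad \mathcal Y_{ij}=0~.
\eea
Here $\Delta$ is the flat Laplacian and
\be
\zeta_c\equiv\zeta-\mathcal A=-(\Phi+\Psi+V')~,
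\ee
where $\Phi=A+[a(B-E')]'/a$ and $\Psi=\psi-\mathcal H(B-E')$ are the Bardeen potentials.

According to (B), the scalar part of any geometric linear invariant is built from derivatives of
\be
\mbox{I:}~~V,~\zeta_c~,\qquad \mbox{II:}~~V,~\zeta,~\mathcal A~,\qquad \mbox{III:}~~V,~\zeta~,\qquad \mbox{IV:}~~V~.
\ee
The invariance of $V$ and $\Phi+\Psi$ in class I \cite{LM}, and of $\zeta$ in class III \cite{Tsujikawa}, was known. What (B) adds is that nothing else exists. In particular, no local geometric correction can make $\zeta$ invariant under all disformal transformations.

For conformal transformations such a correction is $-\mathcal A$. In Einstein gravity, with $u^a$ the energy frame of the total matter, the momentum constraint reads $\mathcal A=\zeta'/\mathcal H$, so that $\zeta_c=\zeta-\zeta'/\mathcal H$. Whenever $\zeta$ is conserved in the Einstein frame, its value can thus be computed as $\zeta_c$ in any conformal frame. This is consistent with the agreement between frames in the attractor regime found in Ref.~\cite{MW}.

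It remains to evaluate $\mathcal Y_{ab}$ on vector and tensor modes. By Eq.~(\ref{Y}) we may compute it in the frame where the background is Minkowski spacetime, using comoving coordinates. There it is the curl of $P_{ij}[k]$. Vector modes contribute to $k_{ij}$ only a term $2\partial_{(i}X_{j)}(t,x)$, which has no curvature at fixed $t$. So for a general linear perturbation
\be\label{Ylin}
\mathcal Y_{ij}=-\frac1a\,\epsilon_{ikl}\,\partial_k\Delta h^T_{lj}~,
\ee
where $\epsilon_{ikl}$ is now the permutation symbol. The tensor $\mathcal Y_{ab}$ is a local measure of the tensor modes alone, even in a rotating universe.

\section{Second order perturbations}

At second order, the perturbation of a tensor is gauge invariant if its background value and its first order perturbation both vanish \cite{BMMS}. Comeau \cite{Comeau} applied this idea to gravitational waves induced by scalar modes, using the magnetic Weyl tensor and the Cotton tensor of a slicing. When vector modes are present the magnetic Weyl tensor is in general non-zero at first order, and a rotating flow has no orthogonal slicing.

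The tensor $\mathcal Y_{ab}$ is free from both difficulties. Suppose that the first order perturbation consists of arbitrary scalar and vector modes. Then $\mathcal Y^{(1)}_{ab}=0$ by Eq.~(\ref{Ylin}), so $\mathcal Y^{(2)}_{ab}$ is gauge invariant. It is the expression (\ref{Ylin}) for the second order tensor mode, plus terms quadratic in the first order fields. Expanding Eq.~(\ref{Y}) gives
\be
\tilde{\mathcal Y}^{(2)}_{ab}=e^{-\bar\alpha}\,\mathcal Y^{(2)}_{ab}~,
\ee
whatever the perturbations of $\alpha$ and $\beta$ are. Hence $a\,\mathcal Y^{(2)}_{ij}$ describes the tensor modes induced by scalar and vector perturbations in a way which is local, gauge invariant and the same in all the frames (\ref{frame}). This conclusion uses the exact form of Eq.~(\ref{Y}), including the terms which couple shear and vorticity.

\section{Conclusions}

In this paper we found generating sets for the local cosmological perturbations which are invariant under four classes of conformal and disformal transformations. For the two conformal classes the description is complete at the non-linear level and includes matter. For all four classes it is complete for linear perturbations of the metric and velocity around any FLRW background, and minimal on the flat one. The general disformal class requires the tensor $\mathcal Y_{ab}$, which is exactly invariant for arbitrary shear and vorticity. Together with these two it vanishes precisely when the universe is locally a disformal image of FLRW.

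Some limits of the results should be noted. Variables defined by integrals along flow lines or light rays are not classified. The functions $\alpha$ and $\beta$ were arbitrary within each class, so a particular theory with fixed factors and field equations may have more invariants. Finally, in classes III and IV we showed that every non-linear invariant is a function of the generators and their derivatives in a normal frame, but we did not list which such functions are invariant. We leave that problem open.

\begin{thebibliography}{99}

\bibitem{Bardeen} J.~M.~Bardeen, Phys.\ Rev.\ D {\bf 22} (1980) 1882.

\bibitem{EB} G.~F.~R.~Ellis and M.~Bruni, Phys.\ Rev.\ D {\bf 40} (1989) 1804.

\bibitem{BDE} M.~Bruni, P.~K.~S.~Dunsby and G.~F.~R.~Ellis, Astrophys.\ J.\ {\bf 395} (1992) 34.

\bibitem{SW} J.~M.~Stewart and M.~Walker, Proc.\ Roy.\ Soc.\ Lond.\ A {\bf 341} (1974) 49.

\bibitem{Bekenstein} J.~D.~Bekenstein, Phys.\ Rev.\ D {\bf 48} (1993) 3641.

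\bibitem{Catena} R.~Catena, M.~Pietroni and L.~Scarabello, Phys.\ Rev.\ D {\bf 76} (2007) 084039.

\bibitem{Gong} J.-O.~Gong, J.-c.~Hwang, W.-I.~Park, M.~Sasaki and Y.-S.~Song, JCAP {\bf 1109} (2011) 023.

\bibitem{Minamitsuji} M.~Minamitsuji, arXiv:1409.1566.

\bibitem{Tsujikawa} S.~Tsujikawa, JCAP {\bf 1504} (2015) 043 [arXiv:1412.6210].

\bibitem{WNS} Y.~Watanabe, A.~Naruko and M.~Sasaki, arXiv:1504.00672.

\bibitem{MW} H.~Motohashi and J.~White, arXiv:1504.00846.

\bibitem{LM} M.~Li and Y.~Mou, JCAP {\bf 1510} (2015) 037 [arXiv:1505.04074].

\bibitem{ZMRL} Y.~Zheng, Y.~Mou, H.~Rao and M.~Li, arXiv:1801.04676.

\bibitem{FHH} M.~B.~Fr\"ob, T.-P.~Hack and A.~Higuchi, JCAP {\bf 1707} (2017) 043.

\bibitem{FHK} M.~B.~Fr\"ob, T.-P.~Hack and I.~Khavkine, arXiv:1801.02632.

\bibitem{Khavkine} I.~Khavkine, arXiv:1805.03751.

\bibitem{Loga} R.~Loganayagam, arXiv:0801.3701.

\bibitem{ACO} I.~Arav, S.~Chapman and Y.~Oz, arXiv:1601.06795.

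\bibitem{Aristotle} ``A conformal approach to matter coupled Aristotelian gravity,'' arXiv:2507.16943.

\bibitem{Carroll} A.~Fiorucci, S.~Pekar, P.~M.~Petropoulos and M.~Vilatte, arXiv:2608.28741.

\bibitem{York} J.~W.~York, Phys.\ Rev.\ Lett.\ {\bf 26} (1971) 1656.

\bibitem{Zelmanov} A.~L.~Zelmanov, Sov.\ Phys.\ Dokl.\ {\bf 1} (1956) 227.

\bibitem{FG} C.~Fefferman and C.~R.~Graham, {\it The Ambient Metric}, Princeton University Press (2012).

\bibitem{Weyl} H.~Weyl, {\it The Classical Groups}, Princeton University Press (1939).

\bibitem{Cotton} A.~Garc\'{\i}a, F.~W.~Hehl, C.~Heinicke and A.~Mac\'{\i}as, Class.\ Quant.\ Grav.\ {\bf 21} (2004) 1099 [gr-qc/0309008].

\bibitem{HP} W.~Hasse and V.~Perlick, J.\ Math.\ Phys.\ {\bf 29} (1988) 2064.

\bibitem{BMMS} M.~Bruni, S.~Matarrese, S.~Mollerach and S.~Sonego, Class.\ Quant.\ Grav.\ {\bf 14} (1997) 2585.

\bibitem{Comeau} V.~Comeau, arXiv:2309.14624.

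\end{thebibliography}
\end{document}
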